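\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\area}{\operatorname{Area}}
\newcommand{\ig}{\widetilde\nabla}

\begin{document}

\title[Bounded rational functions and Drury--Arveson multipliers]
{Bounded rational functions on the ball and multipliers of the Drury--Arveson space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every bounded rational function on the unit ball of $\CC^d$ is a multiplier of the Drury--Arveson space $H^2_d$ if and only if $d\le 2$, and that every such function belongs to $H^2_d$ if and only if $d\le 3$. More generally, for $d\ge2$ and the space with reproducing kernel $(1-\langle z,w\rangle)^{-\gamma}$, these two statements hold exactly when
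$$
\gamma>\frac{d-1}{2}\qquad\text{and}\qquad \gamma\ge \frac{d-1}{2},
$$
respectively. Arbitrary boundary singularities are allowed, and the estimates are uniform in each degree. We also obtain a von Neumann inequality for rational functions of two commuting operators that form a row contraction, and the sharp integrability exponent $(d+1)/2$ for rational functions with positive real part. The proofs combine Harnack's inequality for a Herglotz function built from the denominator with a weighted area inequality.
\end{abstract}

\maketitle

\section*{Contents}
{\it
Introduction
\begin{enumerate}
\item[1.] An area inequality for rational functions
\item[2.] The Herglotz function of a stable polynomial
\item[3.] Rational multipliers and a von Neumann inequality
\item[4.] The critical index
\item[5.] Sharpness and the Drury--Arveson space
\end{enumerate}

References
}

\section*{Introduction}

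In operator theory on the unit ball $\BB\subset\CC^d$, the supremum norm does not control the functional calculus. The correct bound for a commuting row contraction is the multiplier norm of the Drury--Arveson space $H^2_d$ (\cite{Dr}, \cite{Ar}, \cite{Po}), and for $d\ge2$ there are bounded holomorphic functions that are not multipliers. Rational functions without poles on the closed ball are multipliers. However, a bounded rational function of several variables can be singular on the sphere, as $z_2^2/(1-z_1)$ is. Such singularities have been studied on the polydisc (\cite{BPS}, \cite{BKPS}) and, more recently, on the ball \cite{KPS}. They do not occur in free variables: Jury, Martin and Shamovich \cite{JMS} proved that a noncommutative rational function lies in the full Fock space if and only if it is a multiplier, and that it is then regular on a larger ball. In commuting variables one is left with the following problem.

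\begin{quote}
{\it For which $d$ is every bounded rational function on $\BB$ a multiplier of $H^2_d$? For which $d$ does every such function belong to $H^2_d$?}
\end{quote}

For $\gamma>0$, let $\cH_\gamma$ be the Hilbert space on $\BB$ with reproducing kernel
$$
K_\gamma(z,w):=(1-\langle z,w\rangle)^{-\gamma}
$$
and norm $\|\cdot\|_\gamma$. These spaces increase with $\gamma$. The space $\cH_1$ is $H^2_d$, and $\cH_d$ is the Hardy space. A polynomial is called {\it stable} if it has no zeros in $\BB$. For $n\ge1$, let $\cR_n$ be the set of quotients $P/p$ of polynomials of degree at most $n$ with $p$ stable. The reduced denominator of a bounded rational function on $\BB$ is stable, so every such function lies in some $\cR_n$.

We solve the problem on the whole scale. For $d\ge2$, we prove that
\begin{enumerate}
\item[(a)] {\it all bounded rational functions are multipliers of $\cH_\gamma$ if and only if $\gamma>(d-1)/2$;}
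\item[(b)] {\it all bounded rational functions belong to $\cH_\gamma$ if and only if $\gamma\ge(d-1)/2$.}
\end{enumerate}
Thus the answers to the two questions are $d\le2$ and $d\le3$.

We have not seen the problem stated as a conjecture, and we know of no earlier determination of either threshold. In one variable, estimates for Besov norms of rational functions in terms of the degree go back to Dolzhenko \cite{Do}; see also \cite{Pe}. The simplest one bounds the Dirichlet integral by the degree times the area of the range. Applied on complex lines through the origin, it shows that bounded rational functions lie in $\cH_{d-1}$. This gives membership in $H^2_2$, but not the multiplier property. Statement (b) halves that index.

The closest work on the ball concerns cyclicity of stable polynomials (\cite{KV}, \cite{APRS}), where the size of the boundary zero set is decisive, and the reciprocal problem. Cao, He and Zhang \cite{CHZ} recently proved that $H^2_d$ contains the reciprocal of each of its elements that is bounded away from zero if and only if $d\le6$. They use volume estimates for zero-free limit polynomials of weighted degree two and four in dimension six. We need a sharp volume estimate in every degree and dimension, and we obtain it by a different method. Like theirs, our counterexamples are built from a quadratic form.

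In Section 1, we prove a weighted area inequality on the set where the level hypersurfaces of a rational function are nearly tangent to the spheres centered at the origin. Two known ideas enter. One is the linear algebra behind the theorem of Harvey and Wells \cite{HW} that zero sets of nonnegative strictly plurisubharmonic functions are totally real. The other is the use of B\'ezout's theorem to bound multiplicities in integral geometry (see \cite{YC}).

In Section 2, we associate with a stable polynomial $p$ a function with positive real part, essentially the logarithmic derivative of $p$. Harnack's inequality and the area inequality then bound the volume of the set of points near the zeros of $p$. One consequence is that a rational function with positive real part is in weak $L^{(d+1)/2}$ of the sphere.

In Section 3, we show that for $\gamma>(d-1)/2$ the multiplier norm of a bounded $f\in\cR_n$ is at most $Cn^A\|f\|_\infty$, even when the numerator is operator-valued. In particular,
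$$
\|f(T_1,T_2)\|\le Cn^A\|f\|_\infty
$$
for commuting operators with $\|T_1T_1^*+T_2T_2^*\|<1$. We do not determine the best exponent $A$.

Section 4 treats the critical index, where we prove that
$$
\|f-f(0)\|_{(d-1)/2}^2\le C_n\area f(\BB),\qquad f\in\cR_n.
$$
In Section 5, we show that both ranges are sharp. For the Drury--Arveson space a single function suffices:
$$
\frac{z_1^4}{4(1-z_1^2-\cdots-z_d^2)+z_1^4}.
$$
It is bounded by $1$, it is not a multiplier when $d=3$, and it is not in $H^2_d$ when $d\ge4$.

\section{An area inequality for rational functions}

This section contains the geometric estimate on which the rest of the paper depends. We first fix the notation.

Throughout, $d\ge2$ and
$$
k:=d-1,\qquad \rho(z):=1-|z|^2.
$$
We write $V$ for Lebesgue measure on $\BB$ and $\sigma$ for normalized surface measure on $S:=\partial\BB$. The constants $C$ and $A$ depend only on $d$, $\gamma$ and the orders of the derivatives involved. A constant $C_n$ may also depend on $n$. No constant depends on the coefficients of the polynomials. We write $X\lesssim Y$ for $X\le Cn^AY$, and $X\asymp Y$ for $C^{-1}Y\le X\le CY$.

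For a holomorphic function $g$, set
$$
\nabla g:=(\partial_1g,\ldots,\partial_dg),\qquad Rg:=\sum_j z_j\partial_jg,\qquad
T_{ij}g:=\bar z_i\partial_jg-\bar z_j\partial_ig.
$$
Let $\Phi_z$ be the standard involution of $\BB$ exchanging $0$ and $z$. The invariant gradient $\ig g(z):=\nabla(g\circ\Phi_z)(0)$ satisfies
\begin{equation}\label{inv}
|\ig g|^2=\rho\,(|\nabla g|^2-|Rg|^2)=\rho^2|\nabla g|^2+\rho\sum_{i<j}|T_{ij}g|^2.
\end{equation}
The first equality is in \cite[Chapter 2]{Zh}, and the second is Lagrange's identity.

\begin{theorem}\label{area}
Let $g\in\cR_n$, $\kappa\ge1$, and let $E\subset\BB$ be a Borel set of diameter at most $\ell$ on which
$$
|\ig g|\le\kappa\rho|\nabla g|.
$$
If $g(E)$ is contained in a Borel set $G\subset\CC$, then
$$
\int_E|\nabla g|^2\rho^{-k/2}\,dV\le Cn^{d+1}(\kappa\ell)^k\area G.
$$
\end{theorem}

\begin{proof}
Discard the zeros of $\nabla g$, and split $E$ according to which partial derivative is largest. It is then enough to treat the case where $|\partial_dg|\ge d^{-1/2}|\nabla g|>0$ on $E$.

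Write $x:=(z_1,\ldots,z_k)\in\CC^k=\RR^{2k}$ and $c:=g(z)$. On the open set $U:=\{z\in\BB:\partial_dg\ne0\}$, the pair $(x,c)$ gives local holomorphic coordinates, with real Jacobian $|\partial_dg|^2$. Locally $z_d=\psi(x,c)$ with $\psi$ holomorphic, so that
$$
\rho=1-|x|^2-|\psi(x,c)|^2.
$$
Let $W$ be the real gradient of $\sqrt\rho$ with respect to $x$, with $c$ held fixed. As a vector in $\CC^k$, it has components
\begin{equation}\label{W}
-\rho^{-1/2}\left(z_j-z_d\,\overline{\partial_jg/\partial_dg}\right),\qquad j=1,\ldots,k.
\end{equation}
Thus $W$ is well defined on all of $U$. The expression \eqref{W} has modulus $|T_{jd}g|/(\sqrt\rho\,|\partial_dg|)$. By \eqref{inv},
\begin{equation}\label{Wbound}
|W|\le\frac{|\ig g|}{\rho|\partial_dg|}\le\sqrt d\,\kappa\qquad\text{on }E.
\end{equation}

Next we bound the derivative of $W$ from below. Let $\mathsf B$ be the real Hessian of $-\rho$ in $x$, with $c$ fixed. Since $\psi$ is holomorphic,
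$$
\mathsf B(X,X)+\mathsf B(iX,iX)=4|X|^2+4|d_x\psi(X)|^2\ge4|X|^2.
$$
Let $L$ be the span of the eigenvectors of $\mathsf B$ with eigenvalue less than $2$. The inequality above gives $L\cap iL=\{0\}$, so $\dim_\RR L\le k$. Hence $\mathsf B$ has at least $k$ eigenvalues that are $\ge2$. The symmetric matrix $\mathsf M:=\partial W/\partial x$ satisfies
$$
-\mathsf M=\frac{\mathsf B}{2\sqrt\rho}+\frac{\nabla_x\rho\otimes\nabla_x\rho}{4\rho^{3/2}}\ge\frac{\mathsf B}{2\sqrt\rho}.
$$
It therefore has at least $k$ eigenvalues of modulus $\ge\rho^{-1/2}$. Taking the $k$-th exterior power, we obtain
\begin{equation}\label{minor}
\sum_{I,J}|\det\mathsf M_{IJ}|\ge\rho^{-k/2},
\end{equation}
where $I,J$ run over the $k$-element subsets of $\{1,\ldots,2k\}$.

Fix $I,J$. Using real components, define
$$
\Psi:=(W_I,\,x_{J^c},\,g):U\to\RR^k\times\RR^k\times\CC.
$$
Its Jacobian has modulus $|\partial_dg|^2|\det\mathsf M_{IJ}|$. We claim that each fiber of $\Psi$ contains at most $2n^2(4n)^k$ points at which the Jacobian is nonzero.

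Write $g=P/p$ and $g_j:=p\,\partial_jP-P\,\partial_jp$. Introduce a real unknown $y$, standing for $\sqrt\rho$. The points of a fiber solve a system of $2d+1$ real polynomial equations in $(z,y)$, namely:
\begin{enumerate}
\item[(i)] the equation $y^2=1-|z|^2$;
\item[(ii)] the real and imaginary parts of $P=cp$, of degree at most $n$;
\item[(iii)] $k$ linear equations prescribing $x_{J^c}$;
\item[(iv)] the $k$ equations prescribing $W_I$, multiplied by $y|g_d|^2$.
\end{enumerate}
By \eqref{W}, the equations in (iv) have degree at most $4n$. The factors $p$, $y$ and $g_d$ do not vanish at the points in question. So a regular point of $\Psi$ gives a nondegenerate solution of the system. By B\'ezout's theorem (see \cite{BCR}), the number of nondegenerate solutions is at most the product of the degrees. This proves the claim.

The area formula and \eqref{Wbound} now give
$$
\int_E|\partial_dg|^2|\det\mathsf M_{IJ}|\,dV\le 2n^2(4n)^k\,(2\sqrt d\,\kappa)^k\,\ell^k\area G.
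$$
Sum over $I,J$ and use \eqref{minor}.
\end{proof}

\section{The Herglotz function of a stable polynomial}

We now estimate how much of the ball can lie near the zeros of a stable polynomial. The zero set may be singular, so we work with a holomorphic function that detects it from inside the ball.

Set $\delta(z,w):=|1-\langle z,w\rangle|$ and $Q(a,s):=\{z\in\BB:\delta(z,a)<s\}$. We use the following standard facts (see \cite[Chapter 5]{Ru} and \cite[Chapters 1 and 2]{Zh}). The function $\sqrt\delta$ satisfies the triangle inequality, and
\begin{equation}\label{delta}
\delta(z,w)\ge1-|z|\ge\tfrac12\rho(z),\qquad |z-w|^2\le2\delta(z,w),\qquad V(Q(a,s))\le Cs^{d+1}.
\end{equation}
On the pseudohyperbolic ball $B(v):=\{y:|\Phi_v(y)|<1/2\}$ we have $\rho(y)\asymp\delta(y,v)\asymp\rho(v)$. Moreover, $V(B(v))\asymp\rho(v)^{d+1}$, and every holomorphic $g$ satisfies
\begin{equation}\label{mean}
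|g(v)|^2\le\frac{C_0}{V(B(v))}\int_{B(v)}|g|^2\,dV,
\end{equation}
where $C_0$ depends only on $d$.

If $h$ is holomorphic on $\BB$ and $\re h>0$, then
\begin{equation}\label{SP}
|\ig h|\le2\re h,\qquad |h(z)|\le\frac{C|h(0)|}{1-|z|},
\end{equation}
and
\begin{equation}\label{Harnack}
(\rho\re h)(r\zeta)\ge\tfrac14(\rho\re h)(r'\zeta),\qquad \zeta\in S,\ 0\le r\le r'<1.
\end{equation}
These follow by restricting $h\circ\Phi_z$ or $h$ to complex lines through $0$. Indeed, \eqref{SP} is the Schwarz lemma for the Cayley transform. Inequality \eqref{Harnack} holds because, by Harnack's inequality, $\frac{1-r}{1+r}\re h(r\zeta)$ is nonincreasing in $r$.

Fix a stable polynomial $p$ of degree at most $n$. For $|z|\le1$, factor
$$
p(\lambda z)=p(0)\prod_{j=1}^n(1-b_j(z)\lambda).
$$
Then $|b_j(z)|\le|z|$, and some of the $b_j(z)$ may vanish. Put $b_0:=0$ and
$$
\Delta(z):=\min_{0\le j\le n}|1-b_j(z)|.
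$$
The function $\Delta$ is continuous, and
\begin{equation}\label{Delta}
1-|z|\le\Delta(z)\le1,\qquad \Delta(\lambda z)\le\Delta(z)+1-\lambda\quad(0\le\lambda\le1).
\end{equation}
We define the {\it Herglotz function} of $p$ by
$$
\varphi:=n+1-\frac{Rp}{p}=\sum_{j=0}^n\frac1{1-b_j}.
$$
It belongs to $\cR_n$. Since $\re\frac1{1-b}=\frac12+\frac{1-|b|^2}{2|1-b|^2}$, we have
\begin{equation}\label{phi}
\frac{\rho(z)}{2\Delta(z)^2}\le\re\varphi(z)\le|\varphi(z)|\le\frac{n+1}{1-|z|},\qquad z\in\BB.
\end{equation}
Finally, set
$$
\Omega:=\left\{w\in\BB:\ \rho(w)\re\varphi(w)\ge\tfrac1{72}\right\},\qquad
\Lambda(z):=\inf_{w\in\Omega}\delta(z,w).
$$
Note that $0\in\Omega$. It follows from the definitions that
\begin{equation}\label{Lambda}
\tfrac12\rho\le\Lambda\le1,\qquad \Lambda\le\rho\ \text{ on }\Omega,\qquad
\Lambda(z)\le2\Lambda(w)+2\delta(z,w).
\end{equation}

\begin{lemma}\label{ray}
Let $z\in\BB$, $\Delta:=\Delta(z)$, and $I(z):=[1-\Delta/2,\,1-\Delta/4]$.
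\begin{enumerate}
\item[(i)] If $\lambda\in I(z)$, then $\lambda z\in\Omega$ and $\Delta/4\le\rho(\lambda z)\le3\Delta$. Moreover, $\Lambda(z)\le3\Delta$.
\item[(ii)] If $F(\lambda)=\Pi(\lambda)/p(\lambda z)^2$, where $\Pi$ is a polynomial of degree at most $2n$, then $F$ is holomorphic on the disc $|\lambda-1|\le\Delta/2$ and
$$
\sup_{|\lambda-1|\le\Delta/2}|F(\lambda)|^2\le\frac{C_n}{\Delta}\int_{I(z)}|F(\lambda)|^2\,d\lambda.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
For $\lambda\in I(z)$, relation \eqref{Delta} gives $\Delta/4\le1-|\lambda z|\le3\Delta/2$ and $\Delta(\lambda z)\le3\Delta/2$. This yields the bounds for $\rho(\lambda z)$. By \eqref{phi}, it also yields $(\rho\re\varphi)(\lambda z)\ge\frac12\cdot6^{-2}$. Since $\delta(z,\lambda z)\le\rho(z)+1-\lambda\le3\Delta$, part (i) follows.

On the disc in (ii), each ratio $|1-b_j\lambda|/|1-b_j|$ lies between $1/2$ and $3/2$. So it suffices to prove the inequality for $\Pi$ in place of $F$. After the substitution $\lambda=1+\Delta\xi$, this is the equivalence of two fixed norms on the polynomials of degree at most $2n$.
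\end{proof}

We can now prove the volume estimate.

\begin{theorem}\label{volume}
For $a\in\BB$ and $0<t\le s$,
$$
V\big(\{\Lambda<t\}\cap Q(a,s)\big)\lesssim t^{2+k/2}\,s^{k/2}.
$$
\end{theorem}

\begin{proof}
Let $Z:=\{\Lambda<t\}\cap Q(a,s)$ and $L:=1152(n+1)$. If $Lt>1/2$, the assertion follows from $V(Q(a,s))\le C\min(1,s)^{d+1}\le Cs^{k/2}$. Assume that $Lt\le1/2$.

We first show that $\nabla\varphi$ is large somewhere near each $z\in Z$. Choose $w\in\Omega$ with $\delta(z,w)<t$, and put $\zeta:=w/|w|$. Then $|w|>1-t$. By \eqref{Harnack} and \eqref{phi},
$$
\re\varphi((1-t)\zeta)\ge\frac1{576\,t},\qquad |\varphi((1-Lt)\zeta)|\le\frac1{1152\,t}.
$$
Hence the segment joining these two points contains a point $v$ with
$$
|\nabla\varphi(v)|\ge\frac1{1152\,Lt^2}.
$$
We have $t\le\rho(v)\le2Lt$ and $\delta(z,v)\le CLt$.

For a sufficiently large constant $C_1=C_1(d)$, define
$$
E:=\left\{y\in Q(a,C_1Ls):\ \frac t{C_1}\le\rho(y)\le C_1Lt,\ \ |\nabla\varphi(y)|\ge\frac1{C_1Lt^2}\right\}.
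$$
This set does not depend on $z$. The ball $B(v)$ lies in $Q(z,C_1Lt)$, and every $y\in B(v)$ with $|\nabla\varphi(y)|^2\ge|\nabla\varphi(v)|^2/(2C_0)$ belongs to $E$. Apply \eqref{mean} to $\nabla\varphi$. The remaining points of $B(v)$ contribute at most $\frac12|\nabla\varphi(v)|^2$ to its right-hand side, so
$$
\int_{E\cap Q(z,C_1Lt)}|\nabla\varphi|^2\,dV\ge\frac{V(B(v))}{2C_0}|\nabla\varphi(v)|^2\gtrsim t^{d-3}.
$$
Integrate over $z\in Z$. Fubini's theorem and \eqref{delta} give
\begin{equation}\label{Z}
V(Z)\lesssim t^4\int_E|\nabla\varphi|^2\,dV.
\end{equation}

On $E$, relations \eqref{SP} and \eqref{phi} show that
$$
|\ig\varphi|\le2|\varphi|\lesssim t^{-1}\lesssim\rho|\nabla\varphi|.
$$
Also $\operatorname{diam}E\lesssim\sqrt s$, by \eqref{delta}. Thus Theorem \ref{area} applies to $\varphi$, with $\kappa\lesssim1$ and with $G$ a disc of radius $\lesssim1/t$. Since $\rho\lesssim t$ on $E$, we obtain
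$$
\int_E|\nabla\varphi|^2\,dV\lesssim t^{k/2}s^{k/2}t^{-2}.
$$
Together with \eqref{Z}, this proves the theorem.
\end{proof}

A holomorphic function on $\BB$ with positive real part need not be in the Hardy space $H^1$. Cayley transforms of nonconstant inner functions \cite{Al} are examples. Rational functions are much better behaved.

\begin{theorem}\label{weak}
If $h\in\cR_n$ and $\re h>0$ on $\BB$, then
$$
\sigma\{\zeta\in S:|h(\zeta)|>M\}\le C_n\left(\frac{|h(0)|}{M}\right)^{(d+1)/2},\qquad M>0.
$$
In particular, $Rp/p$ is in weak $L^{(d+1)/2}(\sigma)$ for every stable polynomial $p$. The exponent is best possible in both statements.
\end{theorem}

\begin{proof}
Write $h=P/p$. Lemma \ref{ray}(ii), applied to $F(\lambda)=h(\lambda z)$, and \eqref{SP} give $|h(z)|\le C_n|h(0)|/\Delta(z)$. By continuity, this also holds at the points of $S$ where $p\ne0$.

Let $0<t\le1/2$. If $\zeta\in S$, $\Delta(\zeta)<t$ and $1-t<r<1$, then $\Lambda(r\zeta)\le3\Delta(r\zeta)<6t$. Theorem \ref{volume}, with $a=0$ and $s=3$, therefore gives
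$$
t\,\sigma\{\Delta<t\}\lesssim t^{2+k/2}.
$$
Since $1+k/2=(d+1)/2$, the inequality follows. For the second statement, take $h=\varphi$.

For sharpness, let $q(z):=z_1^2+\cdots+z_d^2$. At $\zeta=x+iy\in S$ we have $1-q(\zeta)=2|y|^2-2i\,x\cdot y$. For small $t$, the set where $|y|\le\sqrt t/2$ and $|x\cdot y|\le t/4$ has measure comparable to $t^{1+k/2}$, and $|1-q|\le t$ on it. Take $h=1/(1-q)$ and $p=1-q$, and note that $Rp/p=2-2h$.
\end{proof}

\section{Rational multipliers and a von Neumann inequality}

In this section we prove the multiplier estimate for $\gamma>k/2$. As in \cite{OF}, we reduce it to Carleson type inequalities for derivatives.

Given $\gamma>0$, let $m$ be the least positive integer such that
$$
\alpha:=2m+\gamma-d-1\ge0.
$$
If $g$ is a homogeneous polynomial of degree $j$, then $\|g\|_\gamma^2\asymp(1+j)^{d-\gamma}\|g\|^2_{L^2(\sigma)}$. Integration in polar coordinates therefore gives
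\begin{equation}\label{norm}
\|g\|_\gamma^2\asymp|g(0)|^2+\int_\BB|R^mg|^2\rho^\alpha\,dV
\end{equation}
for all holomorphic $g$. The same holds for Hilbert space valued functions.

We use Schur's test in the following form. Let $z\mapsto e_z$ be a continuous map from $\BB$ to a Hilbert space, and let $\nu$ be a locally finite positive measure on $\BB$. If $u$ is a positive measurable function, then
\begin{equation}\label{Schur}
\sup_z\frac1{u(z)}\int|\langle e_w,e_z\rangle|\,u(w)\,d\nu(w)\le M
\quad\Longrightarrow\quad
\int|\langle g,e_z\rangle|^2d\nu(z)\le M\|g\|^2 .
\end{equation}
Indeed, the hypothesis gives $\|\int\psi(z)e_z\,d\nu\|^2\le M\|\psi\|_{L^2(\nu)}^2$ for compactly supported $\psi$, and the conclusion follows by duality.

The first lemma is a Bernstein type inequality, proved by the classical reflection argument.

\begin{lemma}\label{Bernstein}
If $f=P/p\in\cR_n$ is bounded and $j\ge1$, then $|R^jf|\lesssim\Lambda^{-j}\|f\|_\infty$ on $\BB$.
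\end{lemma}

\begin{proof}
Write $z=r\zeta$ with $\zeta\in S$. Put $\Delta:=\Delta(z)$, $a_i:=b_i(\zeta)$ and $F(\lambda):=f(\lambda\zeta)$. Consider the rational function
$$
\frac{P(\lambda\zeta)}{p(0)\prod_{i=1}^n(\lambda-\bar a_i)}.
$$
It is holomorphic for $1<|\lambda|\le\infty$. On the unit circle, outside a finite set, its modulus is $|F|\le\|f\|_\infty$. Hence it has no poles on the circle, and the maximum principle gives
$$
|F(\lambda)|^2\le\|f\|_\infty^2\prod_{i=1}^n\left|\frac{\lambda-\bar a_i}{1-a_i\lambda}\right|^2
=\|f\|_\infty^2\prod_{i=1}^n\left(1+\frac{(|\lambda|^2-1)(1-|a_i|^2)}{|1-a_i\lambda|^2}\right)
$$
for $|\lambda|>1$. If $|\lambda-r|\le\Delta/(2n)$, then
$$
|1-a_i\lambda|\ge\tfrac12|1-a_ir|\ge\tfrac12\Delta,\qquad 1-|a_i|^2\le2|1-a_ir|,\qquad |\lambda|^2-1\le\frac{5\Delta}{4n}.
$$
So each factor in the last product is at most $1+10/n$. Thus $F$ is holomorphic and bounded by $e^5\|f\|_\infty$ on this disc. Since $R^jf(z)=((\lambda\partial_\lambda)^jF)(r)$, Cauchy's estimates give $|R^jf(z)|\le C(n/\Delta)^j\|f\|_\infty$. Finally, $\Lambda(z)\le3\Delta$.
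\end{proof}

The second lemma is a Hardy type inequality. It is here that the condition on $\gamma$ is used.

\begin{lemma}\label{Hardy}
If $\gamma>k/2$ and $1\le j\le m$, then
$$
\int_\BB|R^{m-j}g|^2\Lambda^{-2j}\rho^\alpha\,dV\lesssim\|g\|_\gamma^2,\qquad g\in\cH_\gamma.
$$
\end{lemma}

\begin{proof}
Set $b:=\gamma+2(m-j)=\alpha+d+1-2j$ and $\eta:=b-k/2>0$. Let $e_z\in\cH_\gamma$ represent the functional $g\mapsto R^{m-j}g(z)$. Differentiating the kernel, we find that $|\langle e_w,e_z\rangle|\le C\delta(z,w)^{-b}$.

Put $d\nu:=\Lambda^{-2j}\rho^\alpha dV$. Below, $s$ and $t$ run over the integer powers of $2$. Let $\nu_t$ be the restriction of $\nu$ to $\{t/2\le\Lambda<t\}$. On this set $\rho<2t$. Theorem \ref{volume} and \eqref{delta} give, respectively,
$$
\nu_t(Q(z,s))\lesssim t^\eta s^{k/2}\quad(s\ge t),\qquad
\nu_t(Q(z,s))\le Ct^{-2j}s^{b+2j}\quad(s\le t).
$$
Consequently,
$$
\int\delta(z,w)^{-b}\,d\nu_t(w)\lesssim\sum_{s\le t}(s/t)^{2j}+\sum_{s\ge t}(t/s)^\eta\le C.
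$$
If $t\le\Lambda(z)/4$, there is a better bound. By \eqref{Lambda}, we then have $\delta(z,w)\ge\Lambda(z)/4$ for $\nu_t$-almost every $w$. Only the terms with $s\ge\Lambda(z)/4$ occur, and the integral is $\lesssim(t/\Lambda(z))^\eta$.

With $u:=\Lambda^{-\eta/2}$, these two bounds yield
$$
\int\delta(z,w)^{-b}u(w)\,d\nu(w)\lesssim\sum_{t>\Lambda(z)/4}t^{-\eta/2}
+\Lambda(z)^{-\eta}\sum_{t\le\Lambda(z)/4}t^{\eta/2}\le Cu(z).
$$
Now apply \eqref{Schur}.
\end{proof}

\begin{theorem}\label{mult}
Let $\gamma>(d-1)/2$ and let $\cE$ be a Hilbert space. Let $f=P/p$ be bounded on $\BB$, where $p$ is a stable scalar polynomial, $P$ is a polynomial with coefficients in $B(\cE)$, and both have degree at most $n$. Then multiplication by $f$ is bounded on $\cH_\gamma\otimes\cE$, and
$$
\|M_f\|\le Cn^A\sup_{z\in\BB}\|f(z)\|,
$$
where $C$ and $A$ depend only on $d$ and $\gamma$.
\end{theorem}

\begin{proof}
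Lemma \ref{Bernstein}, applied to $\langle f(\cdot)x,y\rangle$ for unit vectors $x,y\in\cE$, gives $\|R^jf\|\lesssim\Lambda^{-j}\|f\|_\infty$. Hence, by the Leibniz rule, for $g\in\cH_\gamma\otimes\cE$,
$$
\int_\BB\|R^m(fg)\|^2\rho^\alpha\,dV\lesssim\|f\|_\infty^2\sum_{j=0}^m\int_\BB\|R^{m-j}g\|^2\Lambda^{-2j}\rho^\alpha\,dV.
$$
The term with $j=0$ is bounded by \eqref{norm}. For the other terms, apply Lemma \ref{Hardy} to each coordinate of $g$ and sum. A second use of \eqref{norm} finishes the proof.
\end{proof}

Drury's inequality, in its complete form (\cite{Dr}, \cite{Ar}, \cite{Po}), states that $\|f(T)\|\le\|M_f\|$ for every matrix-valued multiplier $f$ of $H^2_d$ and every commuting $d$-tuple $T$ with $\|\sum T_jT_j^*\|<1$. Taking $d=2$ and $\gamma=1$ in Theorem \ref{mult}, we obtain the following.

\begin{corollary}\label{vN}
There are absolute constants $C,A$ with the following property. Let $T_1,T_2$ be commuting operators with $\|T_1T_1^*+T_2T_2^*\|<1$. Then every matrix-valued function $f=P/p$ on the ball of $\CC^2$, as in Theorem \ref{mult}, satisfies
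$$
\|f(T_1,T_2)\|\le Cn^A\|f\|_\infty .
$$
\end{corollary}

The polynomial dependence on $n$ also gives an inverse theorem for rational approximation. The approximants may have singularities on the sphere.

\begin{corollary}
Let $\gamma>(d-1)/2$, and let $A$ be as in Theorem \ref{mult}. If $f\in H^\infty(\BB)$ and
$$
\inf_{g\in\cR_n}\|f-g\|_\infty=O(n^{-A'})
$$
for some $A'>A$, then $f$ is a multiplier of $\cH_\gamma$.
\end{corollary}

\begin{proof}
Choose $g_j\in\cR_{2^j}$ with $\|f-g_j\|_\infty=O(2^{-jA'})$. Since $g_{j+1}-g_j\in\cR_{2^{j+2}}$, Theorem \ref{mult} shows that $\sum_j(g_{j+1}-g_j)$ converges in the multiplier norm.
\end{proof}

\section{The critical index}

Throughout this section $\gamma=k/2$, so that $\alpha=2m-2-k/2$. The volume estimate alone now gives the same bound at every dyadic scale, and these bounds cannot be summed. We therefore apply Theorem \ref{area} a second time, to the function $f$ itself. Two lemmas are needed.

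\begin{lemma}\label{lower}
If $f=P/p\in\cR_n$, then
$$
\|f-f(0)\|_{k/2}^2\le C_n\int_\Omega|\nabla f|^2\rho^{-k/2}\,dV.
$$
\end{lemma}

\begin{proof}
Apply Lemma \ref{ray}(ii) to the derivative of $\lambda\mapsto f(\lambda z)$. Cauchy's estimates at $\lambda=1$ then give
$$
|R^mf(z)|^2\le C_n\Delta(z)^{1-2m}\int_{I(z)}|\nabla f(\lambda z)|^2\,d\lambda.
$$
We have $\rho(z)\le2\Delta(z)$, and $\rho(\lambda z)\asymp\Delta(z)$ for $\lambda\in I(z)$. Since $\alpha\ge0$, it follows that
$$
|R^mf(z)|^2\rho(z)^\alpha\le C_n\int_{I(z)}|\nabla f(\lambda z)|^2\rho(\lambda z)^{-1-k/2}\,d\lambda.
$$
Integrate over $z$ and, for fixed $\lambda$, substitute $w=\lambda z$. The Jacobian is bounded because $\lambda\ge1/2$. By Lemma \ref{ray}(i), we have $w\in\Omega$ and $0\le1-\lambda\le2\rho(w)$. The integration in $\lambda$ therefore contributes a factor of at most $2\rho(w)$. Now use \eqref{norm}.
\end{proof}

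\begin{lemma}\label{trace}
For every $g\in\cH_{k/2}$,
$$
\int_\Omega|\ig g|^2\rho^{-2-k/2}\,dV\lesssim\|g\|_{k/2}^2.
$$
\end{lemma}

\begin{proof}
By \eqref{inv}, it suffices to treat each of the functionals
$$
g\mapsto\rho(z)\partial_ig(z),\qquad g\mapsto\sqrt{\rho(z)}\,T_{ij}g(z).
$$
We claim that in both cases the representing vectors satisfy
\begin{equation}\label{Gram}
|\langle e_w,e_z\rangle|\le C\sqrt{\rho(z)\rho(w)}\;\delta(z,w)^{-1-k/2}.
\end{equation}
Write $\delta:=\delta(z,w)$. In the first case, differentiating the kernel gives the bound $C\rho(z)\rho(w)\delta^{-2-k/2}$, and $\sqrt{\rho(z)\rho(w)}\le2\delta$. In the second case, applying $T_{ij}$ in $z$ to $\langle z,w\rangle$ gives $\bar z_i\bar w_j-\bar z_j\bar w_i$, whose modulus is at most $|z-w|$. The same bound holds for the conjugate operator acting in $w$. Hence the mixed derivative of the kernel is at most
$$
C\big(\delta^{-1-k/2}+|z-w|^2\delta^{-2-k/2}\big)\le C\delta^{-1-k/2}.
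$$
This proves \eqref{Gram}.

Let $\mu$ be the measure $\rho^{-2-k/2}dV$ on $\Omega$. For dyadic $t$, let $\mu_t$ be its restriction to $\{t/2\le\rho<t\}$. Since $\Lambda\le\rho$ on $\Omega$, Theorem \ref{volume} gives $\mu_t(Q(z,s))\lesssim s^{k/2}$ for $s\ge t/4$. Moreover, $\delta(z,w)\ge\frac14\max(t,\rho(z))$ for $\mu_t$-almost every $w$. Summing over the dyadic values of $\delta(z,w)$, we obtain
$$
\int|\langle e_w,e_z\rangle|\,d\mu(w)\lesssim\sum_t\frac{\sqrt{t\rho(z)}}{\max(t,\rho(z))}\le C.
$$
Apply \eqref{Schur} with $u=1$.
\end{proof}

\begin{theorem}\label{critical}
Every $f\in\cR_n$ satisfies
$$
\|f-f(0)\|_{(d-1)/2}^2\le C_n\area f(\BB).
$$
In particular, every bounded rational function on $\BB$ belongs to $\cH_{(d-1)/2}$.
\end{theorem}

\begin{proof}
We may assume that $f(0)=0$. Suppose first that $f\in\cH_{k/2}$. For $\kappa\ge1$, let $E$ be the part of $\Omega$ where $|\ig f|\le\kappa\rho|\nabla f|$. By Theorem \ref{area},
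$$
\int_E|\nabla f|^2\rho^{-k/2}\,dV\le C_n\kappa^k\area f(\BB).
$$
On $\Omega\setminus E$ we have $|\nabla f|\le|\ig f|/(\kappa\rho)$. So Lemma \ref{trace} gives
$$
\int_{\Omega\setminus E}|\nabla f|^2\rho^{-k/2}\,dV\le C_n\kappa^{-2}\|f\|_{k/2}^2.
$$
By Lemma \ref{lower},
$$
\|f\|_{k/2}^2\le C_n\kappa^k\area f(\BB)+C_n\kappa^{-2}\|f\|_{k/2}^2,
$$
where $C_n$ does not depend on $\kappa$. Choose $\kappa$ so that $C_n\kappa^{-2}\le1/2$, and absorb the last term.

In general, for $r<1$ the dilation $f(r\,\cdot)$ lies in $\cR_n\cap\cH_{k/2}$, and its range is contained in $f(\BB)$. Apply the first part to it and let $r\to1$.
\end{proof}

\section{Sharpness and the Drury--Arveson space}

It remains to show that the ranges in Theorems \ref{mult} and \ref{critical} cannot be enlarged, even for individual functions. Recall that $q(z)=z_1^2+\cdots+z_d^2$. For an integer $N\ge2$, set
$$
f_N(z):=\frac{z_1^{2N}}{N^2(1-q(z))+z_1^{2N}}.
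$$

\begin{proposition}\label{examples}
The function $f_N$ is holomorphic on $\BB$, and $|f_N|<1$ there. Moreover,
\begin{enumerate}
\item[(i)] $f_N\notin\cH_\gamma$ whenever $\gamma>0$, $\gamma\ge(k-1)/2$ and $N(k-2\gamma)>1$;
\item[(ii)] $f_N$ is not a multiplier of $\cH_{k/2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $z=x+iy$. Then $\re(1-q)=\rho+2|y|^2$. The inequality $|\sin N\theta|\le N|\sin\theta|$ gives $\re z_1^{2N}\ge|z_1|^{2N}-2N^2y_1^2$. Hence the denominator of $f_N$ has real part at least $N^2\rho+|z_1|^{2N}$. This proves the first assertion.

In the rest of the proof, constants may depend on $N$. Let $\Sigma$ be the unit sphere of $\RR^d$, which has dimension $k$, and let $\tau$ be its surface measure. For small $r>0$, put
$$
t:=r^{2N},\qquad \Sigma_r:=\{x\in\Sigma:r\le x_1\le2r\},\qquad x':=(1-t)x,\qquad x'':=(1-2t)x.
$$
Then $\tau(\Sigma_r)\asymp r$. For $x\in\Sigma_r$ and $s=1,2$,
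$$
f_N((1-st)x)=\Big(1+2N^2s\,(r/x_1)^{2N}\,(1+O(t))\Big)^{-1}.
$$
These values are real, and there is $c>0$ such that, for all small $r$,
\begin{equation}\label{jump}
f_N(x')-f_N(x'')\ge c,\qquad x\in\Sigma_r.
\end{equation}

Write $K_w:=K_\gamma(\cdot,w)$. For a real Borel function $u$ on $\Sigma_r$ with $|u|\le1$, define
$$
v_u:=\int_{\Sigma_r}u(x)\,(K_{x'}-K_{x''})\,d\tau(x)\in\cH_\gamma.
$$
If $x,y\in\Sigma$ and $\lambda,\mu\in[1-2t,1-t]$, then $1-\lambda\mu\,x\cdot y\asymp t+|x-y|^2$. Differentiating $(1-\lambda\mu\,x\cdot y)^{-\gamma}$ once in $\lambda$ and once in $\mu$, we get
$$
|\langle K_{x'}-K_{x''},K_{y'}-K_{y''}\rangle|\le Ct^2(t+|x-y|^2)^{-\gamma-2}.
$$
In both (i) and (ii) we have $2\gamma+4>k$. Integration therefore gives
\begin{equation}\label{v}
\|v_u\|_\gamma^2\le Cr\,t^{k/2-\gamma}.
\end{equation}

To prove (i), suppose that $f_N\in\cH_\gamma$. By \eqref{jump}, $\langle f_N,v_1\rangle\ge c\,\tau(\Sigma_r)$. Together with \eqref{v}, this gives
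$$
\|f_N\|_\gamma^2\ge C^{-1}r^{\,1-N(k-2\gamma)}.
$$
The right-hand side tends to infinity as $r\to0$, which is a contradiction.

To prove (ii), let $\gamma=k/2$ and suppose that $f_N$ is a multiplier. Since $M_{f_N}^*K_w=\overline{f_N(w)}K_w$, we have
$$
M_{f_N}^*v_1=v_u+g,\qquad\text{where }\ u(x):=f_N(x''),\quad
g:=\int_{\Sigma_r}\big(f_N(x')-f_N(x'')\big)K_{x'}\,d\tau(x).
$$
By \eqref{v}, it follows that $\|g\|_\gamma^2=O(r)$. On the other hand, the kernel is positive at real points. Also, if $4r/3\le x_1\le5r/3$, then $\Sigma_r$ contains every $y\in\Sigma$ with $|x-y|\le r/3$. Hence \eqref{jump} gives
$$
\|g\|_\gamma^2\ge C^{-1}r\int_0^{r/3}\frac{s^{k-1}\,ds}{(t+s^2)^{k/2}}\ge C^{-1}r\log\frac{r}{3\sqrt t}.
$$
Since $r/\sqrt t=r^{1-N}\to\infty$ as $r\to0$, we again reach a contradiction.
\end{proof}

We can now state the solution of the problem.

\begin{theorem}\label{main}
Let $d\ge2$ and $\gamma>0$.
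\begin{enumerate}
\item[(a)] Every bounded rational function on $\BB$ is a multiplier of $\cH_\gamma$ if and only if $\gamma>(d-1)/2$.
\item[(b)] Every bounded rational function on $\BB$ belongs to $\cH_\gamma$ if and only if $\gamma\ge(d-1)/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Sufficiency follows from Theorems \ref{mult} and \ref{critical}, since the spaces increase with $\gamma$. If $\gamma<k/2$, put $\gamma':=\max(\gamma,(k-1)/2)$. By Proposition \ref{examples}(i), $f_N\notin\cH_{\gamma'}$ for large $N$. So $f_N$ is not in $\cH_\gamma$, and hence it is not a multiplier of $\cH_\gamma$. The remaining case of (a), namely $\gamma=k/2$, is Proposition \ref{examples}(ii).
\end{proof}

\begin{corollary}
Let $d\ge1$.
\begin{enumerate}
\item[(a)] Every bounded rational function on the ball of $\CC^d$ is a multiplier of $H^2_d$ if and only if $d\le2$.
\item[(b)] Every bounded rational function on the ball of $\CC^d$ belongs to $H^2_d$ if and only if $d\le3$.
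\item[(c)] For $d\ge3$, the norms $\|f_2(T)\|$ are unbounded as $T$ runs over the commuting $d$-tuples with $\|\sum T_jT_j^*\|<1$. Thus Corollary \ref{vN} has no analogue for three or more operators.
\end{enumerate}
\end{corollary}

\begin{proof}
The case $d=1$ is classical. For $d\ge2$, parts (a) and (b) are Theorem \ref{main} with $\gamma=1$.

By Proposition \ref{examples}, $f_2$ is not a multiplier of $H^2_3$. For $d\ge4$ it is not in $\cH_{(k-1)/2}$, which contains $H^2_d$. Take $T=(rM_{z_1},\ldots,rM_{z_d})$ on $H^2_d$, with $r<1$. Then $f_2(T)$ is multiplication by $f_2(r\,\cdot)$. If these operators were uniformly bounded, the pointwise limit $f_2$ would be a multiplier. This proves (c).
\end{proof}

\end{document}
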